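\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\def\ralt{\mathcal{RA}lt}
\def\lalt{\mathcal{LA}lt}
\def\alt{\mathcal Alt}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\HH{\mathcal H}

\begin{document}

\title{The alternative operad has infinite regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

Dzhumadil'daev and Zusmanovich \cite{dz} showed that in characteristic zero the
alternative operad is not Koszul. Their proof rests on a computer calculation in arity
$6$. The later classification of Koszul operads of associator dependent algebras by
Bremner and Dotsenko \cite{bd}, also in characteristic zero, quotes it for this case.

We prove that over \emph{every} field the alternative operad has \emph{infinite
regularity}. Its bar homology, which for a Koszul operad would lie on the diagonal, fits
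in no strip along the diagonal, and has factorial size outside each such strip
(Theorem \ref{main}). The main step is to find the growth of the operad:
$\dim\alt(n) = n!\,(1 + O(\varepsilon^n))$ for every $\varepsilon > 0$
(Theorem \ref{growth}). We also show that the right- and left-alternative operads are
Koszul exactly in characteristic $2$, and have infinite regularity in characteristic zero
(Theorem \ref{right}); we do not determine their regularity in odd characteristic.
None of the proofs uses a computer.

\section{The alternative operad and its bar construction}\label{bar}

The ground field $K$ is arbitrary unless stated otherwise. We write
$(a,b,c) = (ab)c - a(bc)$, $[a,b] = ab - ba$ and $a \circ b = ab + ba$.
The identities $(x,y,y) = 0$ and $(x,x,y) = 0$ define \textit{right-alternative} and
\textit{left-alternative} algebras, and together they define \textit{alternative}
algebras. Their linearizations
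\begin{align}
(x,y,z) + (x,z,y) &= 0, \tag{RA}\label{ra} \\
(x,y,z) + (y,x,z) &= 0  \tag{LA}\label{la}
\end{align}
give the binary quadratic operads $\ralt$, $\lalt$ and $\alt$.

Characteristic $2$ need not be excluded. Over any field, the ideal of relations of the free
alternative algebra is generated by the values of (\ref{ra}), (\ref{la}), $(x,y,y)$ and
$(x,x,y)$ on monomials. These values are multihomogeneous, and those of the last two kinds
are never multilinear. So the free alternative algebra is multigraded, and its multilinear
component in $n$ variables is $\alt(n)$.

All our operads $\PP$ have finite-dimensional components, with $\PP(0) = 0$ and
$\PP(1) = K$. For a sequence of spaces $M(n)$, put
$$
f_M(t) = \sum_n \dim M(n)\, \frac{t^n}{n!} .
$$
The sign $\preceq$ denotes coefficientwise inequality, and a series is \textit{entire} if it
converges on all of $\mathbb C$. Among series with nonnegative coefficients, the class of
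entire series and the class of polynomials are both closed under sums, products,
derivatives, substitutions, and passage to a smaller series.

In the bar construction $B\PP$, the space $B_d\PP(n)$ is spanned by rooted trees with $n$
numbered leaves and $d$ vertices, labelled by operations of $\PP$ of arity at least $2$.
The differential contracts inner edges. We include the trivial tree, with $n = 1$ and
$d = 0$. For $r \ge 0$, put
$$
\beta_r(n) = \dim H_{n-1-r}(B\PP)(n), \qquad
b_r(t) = \sum_{n \ge 1} \beta_r(n)\, \frac{t^n}{n!} .
$$
Thus $r$ is the distance from the diagonal $d = n-1$. By analogy with the
Castelnuovo--Mumford regularity of the residue field of a graded algebra, we call
$\sup\{r : b_r \ne 0\}$ the \textit{regularity} of $\PP$. A binary quadratic operad is
Koszul precisely when its regularity is $0$.

We take two standard facts from \cite{gk}; see \cite{fresse} for their validity in
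arbitrary characteristic. First, the cobar construction of $B\PP$ is quasi-isomorphic to
$\PP$. Second, if $\PP$ is binary quadratic with Koszul dual $\PP^!$, then
$b_0 = f_{\PP^!}$.

Consider the series of Euler characteristics
\begin{equation}\label{chi}
\chi_{\PP}(t) = \sum_{n,d} (-1)^d \dim B_d\PP(n)\, \frac{t^n}{n!}
= \sum_{n,r} (-1)^{n-1-r} \beta_r(n)\, \frac{t^n}{n!} .
\end{equation}
Removing the root vertex of a nontrivial tree gives
$\chi_\PP = t - \sum_{k \ge 2} \dim\PP(k)\, \chi_\PP^k / k!$, that is,
\begin{equation}\label{inv}
f_\PP(\chi_\PP(t)) = t .
\end{equation}
This well-known identity, which underlies the Ginzburg--Kapranov criterion, is a count of
trees and holds in every characteristic. It does not by itself separate different values
of $r$. The next statement does that. Its proof is modelled on Serre's finiteness argument
for homotopy groups.

\begin{proposition}
If $b_0$ is entire, then every $b_r$ is entire. If $b_0$ is a polynomial, then every $b_r$
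is a polynomial.
\end{proposition}

\begin{proof}
Call a series \textit{small} if it is entire in the first case, and if it is a polynomial
in the second. Let $r \ge 1$, and assume by induction that $b_0, \dots, b_{r-1}$ are small.

The aritywise linear dual of $B\PP$ is a differential graded operad. Give the dual of
$B_d\PP(n)$ the degree $n-1-d$; this amounts to an operadic suspension. We get an operad
$\QQ$ with a differential of degree $-1$. Its homology $\HH = \bigoplus_{s \ge 0} \HH_s$ is
a graded operad, and $f_{\HH_s} = b_s$.

Up to suspension, $B\QQ$ is dual to the cobar construction of $B\PP$. Take a tree of arity
$n$ with labels from the spaces $B_{d_i}\PP(n_i)$. Its degree in the cobar construction is
$\sum (d_i - 1)$, and the degree of the dual element of $B\QQ$ is
$$
\sum (n_i - d_i) = n - 1 - \sum (d_i - 1) .
$$
The homology of the cobar construction is $\PP$, in degree $0$. Hence $H_{r+1}(B\QQ)$ is
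concentrated in the single arity $r+2$, and its series is small.

Filter $B\QQ(n)$, $n \ge 2$, by the number $k \ge 1$ of vertices. In the resulting spectral
sequence, $E^1_{k,s}$ is spanned by trees with $k$ vertices, labelled by elements of $\HH$
whose degrees add up to $s$. The differentials are
$d^j \colon E^j_{k,s} \to E^j_{k-j,\,s+j-1}$. The space $G = E^2_{1,r}$ is the space of
indecomposables of $\HH$ in degree $r$. No differential leaves the column $k=1$, and
$E^\infty_{1,r}$ embeds into $H_{r+1}(B\QQ)$, so
\begin{equation}\label{gens}
f_G \preceq f_{H_{r+1}(B\QQ)} + \sum_{j=2}^{r+1} f_{E^1_{j+1,\,r+1-j}} .
\end{equation}
All labels occurring in the last sum have degree less than $r$. Let $\tau_k$ be the series
of the space of trees with $k$ vertices and with such labels, and let
$b = b_0 + \dots + b_{r-1}$. Then $\tau_1 \preceq b$. Also
$\tau_k \preceq \tau_{k-1}'\, b$, since every tree with $k$ vertices is obtained by grafting
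one vertex onto a leaf of a tree with $k-1$ vertices. So each $\tau_k$ is small, and
$f_G$ is small by (\ref{gens}).

Lift the indecomposables to generators of $\HH$, and consider a tree monomial of degree
$r$ in these generators. If it has two vertices of positive degree, cut an edge between
them. This presents it as a partial composition of elements of $\HH_i$ and $\HH_{r-i}$ with
$0 < i < r$. Otherwise it consists of an element of $G$, with an element of $\HH_0$
substituted into each input, and the result substituted into one input of an element of
$\HH_0$ (identity operations are allowed). Therefore
$$
b_r \preceq \sum_{0 < i < r} b_i'\, b_{r-i} + b_0' \cdot f_G(b_0) ,
$$
and $b_r$ is small.
\end{proof}

\section{Dimension sequence}\label{dim}

In characteristic zero, the sequence $\dim\alt(n)$ begins with
$1,\ 2,\ 7,\ 32,\ 175,\ 1080$ \cite{dz}, so up to $n = 6$ the ratio $\dim\alt(n)/n!$ grows
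from $1$ to $3/2$. A conjecture of Shang, which would have determined the whole sequence, was
disproved by Dotsenko \cite{shang}. We are going to show that the ratio returns to $1$.
The reason is that the associator ideal depends only on a quotient of the free algebra in
which right multiplications satisfy a polynomial identity.

Let $A$ be the free alternative algebra, without unit, on $x_1, x_2, \dots$. For a finite
nonempty set $T$ of indices, $A(T)$ is its component multilinear in the $x_i$, $i \in T$.
Let $N = \{\nu \in A : (\nu,A,A) = 0\}$ be the nucleus. Operators act on the right, and
$aR_b = ab$. We use three classical facts, valid in every alternative ring (see
\cite[Chapters 2 and 7]{zsss}): Artin's theorem that two elements generate an associative
subring, the Moufang identity $((ab)c)b = a((bc)b)$, and Kleinfeld's theorem
\cite{kleinfeld} that $[a,b]^4$ always lies in the nucleus. Right alternativity and the
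Moufang identity, together with their linearizations, read
\begin{equation}\label{ops}
\begin{aligned}
R_{a^2} &= R_a^2, &\qquad R_{a \circ b} &= R_a \circ R_b, \\
R_{(ab)a} &= R_aR_bR_a, & R_{(ab)c + (cb)a} &= R_aR_bR_c + R_cR_bR_a .
\end{aligned}
\end{equation}
We also use the identity
\begin{equation}\label{teich}
(ab,c,d) - (a,bc,d) + (a,b,cd) = a(b,c,d) + (a,b,c)d ,
\end{equation}
which holds in every algebra.

The ideal in the first lemma is familiar from the structure theory of alternative rings
\cite{zsss}. We include the proof of its properties to make it plain that no restriction on
the characteristic is involved.

\begin{lemma}\label{nucleus}
The space $I = \{\nu \in N : \nu (A,A,A) = 0\}$ is an ideal of $A$, and $(A,A,A)I = 0$.
There is a nonzero multilinear associative polynomial $q$ of degree $16$ such that
$q(R_{a_1}, \dots, R_{a_{16}})$ acts as zero on $A/I$ for all $a_1, \dots, a_{16} \in A$.
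\end{lemma}

\begin{proof}
Putting $\nu \in N$ in the first, second and fourth place of (\ref{teich}), we get
$$
(\nu a,b,c) = \nu(a,b,c), \quad (a\nu,b,c) = (a,\nu b,c), \quad (a,b,c\nu) = (a,b,c)\nu .
$$
By skew-symmetry of the associator, it follows that
\begin{equation}\label{nuc}
(\nu a,b,c) = (a\nu,b,c) = \nu(a,b,c) = (a,b,c)\nu .
\end{equation}
In particular, $N$ is a subalgebra and $(A,A,A)I = 0$. If $\nu \in I$ and $a \in A$, then
$a\nu$ and $\nu a$ lie in $N$ by (\ref{nuc}). For any associator $w$ we have
$(a\nu)w = a(\nu w) = 0$ and $(\nu a)w = w(\nu a) = (w\nu)a = 0$. Thus $I$ is an ideal.

Let $\nu,\mu \in N$. Taking these two elements out of $(\nu a, \mu b, c)$ in either order
gives $\nu\mu(a,b,c) = \mu\nu(a,b,c)$. Hence $[\nu,\mu] \in I$, and
$[R_\nu,R_\mu] = R_{[\nu,\mu]}$ acts as zero on $A/I$.

By Artin's theorem, $[a,b]^2 = a \circ (bab) - ab^2a - ba^2b$. So (\ref{ops}) gives
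$R_{[a,b]^2} = [R_a,R_b]^2$, and then $R_{[a,b]^4} = [R_a,R_b]^4$. By Kleinfeld's theorem,
$$
\big[\,[R_a,R_b]^4,\ [R_c,R_d]^4\,\big]
$$
acts as zero on $A/I$. Take for $q$ the full linearization of the nonzero associative
polynomial $[[X,Y]^4,[Z,W]^4]$. Distinct words linearize to disjoint sums of distinct
words, so $q \ne 0$ over every field.
\end{proof}

Fix one monomial $w_T \in A(T)$ for each $T$. The next lemma is a multilinear variant of
Shirshov's theorem that an alternative algebra is spanned by left-normed products of
left-normed words (see \cite[Chapter 5]{zsss}).

\begin{lemma}\label{span}
The space $A(T)$ is spanned by the elements $x_i R_{w_{T_1}} \cdots R_{w_{T_k}}$, where
$k \ge 0$ and $T = \{i\} \sqcup T_1 \sqcup \dots \sqcup T_k$.
\end{lemma}

\begin{proof}
Let $J$ be the linear span of all elements $a \circ b$ and $(ab)c + (cb)a$, and let $\equiv$
denote congruence modulo $J$. We claim that any two products of $a_1, \dots, a_n \in A$,
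taken in any order and with any bracketing, are congruent up to sign.

We have $ab \equiv -ba$ and $(ab)c \equiv -(cb)a$, whence
$a(bc) \equiv -(bc)a \equiv (ac)b$. By (\ref{la}),
$$
(ab)c + (ba)c = a(bc) + b(ac) \equiv (ac)b + (bc)a \equiv 0 .
$$
So $(ab)c$ is skew-symmetric in $a,b,c$ modulo $J$, and $a(bc) \equiv -(ab)c$. This proves
the claim for $n \le 3$. It also shows that $((ab)c)d$ is skew-symmetric in $c,d$ modulo
$J$. Skew-symmetry in $a,b$ then follows from
$$
((ab)c)d \equiv -(ab)(cd) \equiv (cd)(ab) \equiv -((cd)a)b ,
$$
and skew-symmetry in $b,c$ follows from (\ref{ra}):
$$
((ab)c)d + ((ac)b)d = (a(bc))d + (a(cb))d \equiv -((bc)a)d - ((cb)a)d \equiv 0 .
$$

Let $n \ge 4$. Every product contains some $a_ia_j$ as a subproduct. By induction, all
products containing a given $a_ia_j$ have the same class $C_{ij}$ modulo $J$, up to sign.
For distinct $i,j,k$, this class is represented by $((a_ia_j)a_k)v$, where $v$ is a product
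of the remaining elements. The skew-symmetry just proved gives
$C_{ij} = C_{ji} = C_{ik}$ up to sign, and the claim follows.

Thus each monomial $v \in A(T)$ equals $\pm w_T$ plus an element of $J$. As $A$ is
multigraded, the latter is a linear combination of elements $a \circ b$ and
$(ab)c + (cb)a$ in monomials whose supports partition $T$. By (\ref{ops}) and induction on
$|T|$, the operator $R_v$ is a linear combination of products
$R_{w_{T_1}} \cdots R_{w_{T_k}}$ with $T = T_1 \sqcup \dots \sqcup T_k$. It remains to note
that every monomial has the form $x_i R_{v_1} \cdots R_{v_l}$ for some monomials $v_j$.
\end{proof}

The last ingredient is the argument by which Razmyslov \cite{razmyslov} and Petrogradsky
\cite{petrogradsky} bounded codimensions of varieties of Lie algebras, with the commutator
replaced by the Jordan product. Call a permutation, written as a word,
\textit{$m$-decomposable} if it has the form $u\, u_1 \cdots u_m\, u'$, where each $u_i$ is
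nonempty and begins with its greatest letter, and the first letters of $u_1, \dots, u_m$
decrease. The words $u$ and $u'$ may be empty. Let $c_m(t)$ be the exponential generating
function of the $m$-indecomposable permutations, the empty one included.

\begin{lemma}\label{words}
\noindent
\begin{enumerate}
\item[(i)] The series $c_m$ is entire.
\item[(ii)] Let $L$ be a subspace of an associative algebra, closed under $\circ$, on which a
nonzero multilinear polynomial $q$ of degree $m$ vanishes. For $z_1, \dots, z_k \in L$, every
product $z_{\sigma(1)} \cdots z_{\sigma(k)}$, $\sigma \in S_k$, is a linear combination of
such products with $m$-indecomposable $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $c_1 = 1$. Write a nonempty $(m+1)$-indecomposable permutation as $v\,k\,v'$,
where $k$ is its greatest letter. Then $v$ is $(m+1)$-indecomposable. Also $v'$ is
$m$-indecomposable, since a decomposition $v' = u\, u_1 \cdots u_m\, u'$ would give the
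$m+1$ blocks $ku, u_1, \dots, u_m$. Hence $c_{m+1}' \preceq c_{m+1} c_m$, and induction on
the coefficients gives
$$
c_{m+1}(t) \preceq \exp \int_0^t c_m(s)\, ds .
$$

(ii) After renumbering and rescaling, $q(Y_1, \dots, Y_m)$ contains $Y_1 \cdots Y_m$ with
coefficient $1$. For a word $v$, let $j(v)$ be the left-normed $\circ$-product of its letters in the free
associative algebra. If $v$ has distinct letters and begins with the greatest one, then
$j(v)$ is $v$ plus words beginning with smaller letters. Given a decomposition
$\sigma = u\, u_1 \cdots u_m\, u'$, consider
$$
u \; q\big(j(u_1), \dots, j(u_m)\big)\, u' .
$$
It vanishes under the substitution $i \mapsto z_i$. The term $Y_1 \cdots Y_m$ contributes
$\sigma$ plus lexicographically smaller words. Any other term of $q$ begins with
$Y_1 \cdots Y_{i-1} Y_l$ for some $l > i$. It contributes only words smaller than $\sigma$,
because every letter of $u_l$ is smaller than the first letter of $u_i$. Induction on the
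lexicographic order finishes the proof.
\end{proof}

\begin{theorem}\label{growth}
Over any field, the series $f_{\alt}(t) - t/(1-t)$ is entire. In other words, for every
$\varepsilon > 0$,
$$
\dim\alt(n) = n!\,\big(1 + O(\varepsilon^n)\big) .
$$
\end{theorem}

\begin{proof}
By (\ref{ops}) and Lemma \ref{nucleus}, we may apply Lemma \ref{words}, with $m = 16$, to the
space of right multiplications of $A/I$. Combining it with Lemma \ref{span}, we find a
subset of $A(T)$ which spans $A(T)$ modulo $I$, and whose elements are indexed by an element
$i \in T$, an unordered partition of $T \setminus \{i\}$, and a $16$-indecomposable
permutation of its blocks (numbered, say, by their least elements). These data are counted by
the entire series
$$
h(t) = t\, c_{16}(e^t - 1) .
$$

It follows from (\ref{teich}) that the ideal generated by the associators is
$$
D = (A,A,A) + (A,A,A)A .
$$
The quotient $A/D$ is the free associative algebra, so $f_{\alt} = t/(1-t) + f_D$, where
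$f_D$ is the series of the multilinear components of $D$. These components are spanned by the
elements $(a,b,c)$ and $(a,b,c)d$, with arguments multilinear in disjoint sets of variables.
Since $I \subseteq N$ and $(A,A,A)I = 0$, such elements depend only on the classes of
their arguments modulo $I$. Therefore $f_D \preceq h^3 + h^4$.
\end{proof}

\section{Infinite regularity}\label{reg}

By Theorem \ref{growth} and (\ref{inv}), the series $\chi_{\alt}$ is a local inverse of a
function meromorphic in the whole plane. Function theory was brought to bear on inverse
Poincar\'e series by Markl and Remm (see \cite{mr}), who used it to detect negative
coefficients. We need the size of the coefficients instead, and obtain it from three
classical theorems.

\begin{itemize}
\item \textit{Bieberbach} \cite[Chapter 2]{duren}. If $z + a_2z^2 + \dots$ is holomorphic and
injective in the unit disc, then $|a_2| \le 2$, with equality only for the functions
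$z/(1-\lambda z)^2$, $|\lambda| = 1$.
\item \textit{Gross} \cite[Chapter XI]{nevanlinna}. A holomorphic germ at $0$ of the inverse
of a function meromorphic in $\mathbb C$ continues analytically along almost every ray from $0$.
\item \textit{Fabry} \cite[\S 2]{bieberbach}. If a power series has a finite positive radius of
convergence, and the exponents occurring in it form a set of density zero, then every point
of its circle of convergence is singular.
\end{itemize}

The last two are needed only for the assertion about density.

\begin{theorem}\label{main}
Over any field, the alternative operad has infinite regularity; in particular, it is not
Koszul. More precisely, there is a set $\Lambda$ of positive integers, of positive upper
density, such that for every $r \ge 0$ the inequality
$$
\sum_{d < n-1-r} \dim H_d(B\alt)(n) \ \ge\ \frac{n!}{2^n}
$$
holds for all but finitely many $n \in \Lambda$.
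\end{theorem}

\begin{proof}
The relations (\ref{ra}) and (\ref{la}) span a $5$-dimensional subspace of the
$6$-dimensional space of associators. So $\dim\alt(3) = 7$. As the associative operad is
self-dual, $\alt^!$ is its quotient by a nonzero multilinear identity of degree $3$. (This is
the linearization of $x^3 = 0$. The size of $\alt^!$ depends heavily on the characteristic,
see \cite{lopatin} and \cite{char3}, but a crude bound is enough here.) By
Lemma \ref{words}, $b_0 = f_{\alt^!} \preceq c_3$ is entire. By the Proposition of
\S\ref{bar}, every $b_r$ is entire.

Write $\chi = \chi_{\alt} = \sum \chi_n t^n$, and let $\rho > 0$ be its radius of convergence.
From $f_{\alt} = t + t^2 + \frac76 t^3 + \dots$ and (\ref{inv}) we get
$$
\chi(t) = t - t^2 + \tfrac56\, t^3 + \dots .
$$
Suppose that $\rho \ge 2$. By Theorem \ref{growth}, the function $f_{\alt}(\chi(t))$ is
meromorphic in the disc $|t| < 2$. It equals $t$ near the origin, hence in the whole disc. So
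$\chi$ is injective there, and
$$
\tfrac12\, \chi(2z) = z - 2z^2 + \tfrac{10}{3}\, z^3 + \dots
$$
is injective in the unit disc. By Bieberbach's theorem, this function must be
$z/(1+z)^2 = z - 2z^2 + 3z^3 - \dots$, a contradiction. Thus $\rho < 2$.

Choose $\gamma$ with $1/2 < \gamma < 1/\rho$, and put
$\Lambda = \{n : |\chi_n| \ge \gamma^n\}$. The series $\sum_{n \notin \Lambda} \chi_n t^n$
converges for $|t| < 1/\gamma$, and $1/\gamma > \rho$. Hence
$\sum_{n \in \Lambda} \chi_n t^n$ has radius of convergence $\rho$, and has the same singular
points on the circle $|t| = \rho$ as $\chi$. By Gross's theorem, not all points of the circle
are singular. By Fabry's theorem, $\Lambda$ has positive upper density.

Finally, fix $r$. Since $b_0 + \dots + b_r$ is entire,
$\sum_{s \le r} \beta_s(n) \le n!/2^n$ for large $n$. So (\ref{chi}) gives, for all large
$n \in \Lambda$,
$$
\sum_{s > r} \beta_s(n) \ \ge\ n!\,|\chi_n| - \sum_{s \le r} \beta_s(n)
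\ \ge\ n!\,(\gamma^n - 2^{-n}) \ \ge\ \frac{n!}{2^n} ,
$$
as required.
\end{proof}

Imposing further identities of higher degree does not improve matters.

\begin{corollary}
The conclusion of Theorem \ref{main} holds for every quotient $\PP$ of $\alt$ which coincides
with $\alt$ in arities at most $3$.
\end{corollary}

\begin{proof}
The associator ideal of $\PP$ is an image of $D$, so its series is entire. The quotient by this
ideal either is the associative operad or, by Lemma \ref{words}, has an entire series. In both
cases $f_\PP$ is meromorphic in $\mathbb C$, and its first three coefficients are those of
$f_{\alt}$. The diagonal homology is the kernel of $B_{n-1}\PP(n) \to B_{n-2}\PP(n)$. This map
involves only operations of arities $2$ and $3$, so $b_0$ is the same as for $\alt$.
Nothing else was used in the proof of Theorem \ref{main}.
\end{proof}

In characteristic zero, $\beta_r(n)$ is the dimension of the space of generators of arity
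$n \ge 2$ and degree $n-2-r$ in the minimal model. In this case $\alt^!(n) = 0$ for $n \ge 6$
\cite[\S 1]{dz}, so if $\alt$ were Koszul, its minimal model would be finitely generated. We
see instead that each value of $r$ contributes finitely many generators, by the Proposition,
and that infinitely many values of $r$ do contribute.

\section{The right-alternative case}\label{ralt}

Here we have no analog of Theorem \ref{growth}, and we use the free algebra on one generator
instead. Free algebras of small rank serve a similar purpose in \cite{shang}.

\begin{theorem}\label{right}
\noindent
\begin{enumerate}
\item[(i)] The operads $\ralt$ and $\lalt$ are Koszul if and only if the ground field has
characteristic $2$.
\item[(ii)] In characteristic zero, they have infinite regularity. In particular, their minimal
models are not finitely generated.
\end{enumerate}
\end{theorem}

\begin{proof}
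Passing to the opposite multiplication identifies the two operads, so consider $\ralt$.

(i) In characteristic $2$, the identity (\ref{ra}) is the pre-Lie identity
$(x,y,z) = (x,z,y)$. The pre-Lie operad is Koszul over $\mathbb Z$, and over every field, by a
theorem of Chapoton and Vallette \cite{cv}.

In any other characteristic, the argument of \cite[\S 3]{dz} carries over thanks to
(\ref{inv}). The operad $\ralt^!$ is defined by associativity and $xyz + xzy = 0$, and it
vanishes from arity $4$ on \cite[\S 1]{dz}. Thus
\begin{equation}\label{b0}
b_0(t) = t + t^2 + \tfrac12\, t^3 .
\end{equation}
If $\ralt$ were Koszul, $f_{\ralt}$ would be the inverse of $p(t) = t - t^2 + \frac12 t^3$.
But $p' > 0$ on $\mathbb R$, and the inverse of a nonlinear real polynomial $t + \dots$ with
this property has a negative coefficient \cite[Theorem 2.8]{mr}. Indeed, the inverse has a
finite radius of convergence, because an injective entire function is linear. It also continues
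analytically along the positive half-line. By Pringsheim's theorem, this is impossible for a
series with nonnegative coefficients.

(ii) Let $F$ be the free right-alternative algebra on one generator $x$, and put
$x^n = xR_x^{n-1}$. If $R_{x^n} = R_x^n$, then $x^n \circ x = 2x^{n+1}$, and the identity
$R_{a \circ b} = R_a \circ R_b$ gives $R_{x^{n+1}} = R_x^{n+1}$. By induction,
$x^m x^n = x^{m+n}$, and we recover the well-known fact that $F = xK[x]$.

For any operad $\PP$, the twisted composite product of $B\PP$ and $\PP$ is acyclic, that is,
its homology is $K$, in arity $1$ and degree $0$ \cite[\S 6.5]{lv}. Evaluate it on the space
$Kx$. As coinvariants are exact in characteristic zero, we get a complex
$$
\bigoplus_{n \ge 1} B\ralt(n) \otimes_{S_n} F^{\otimes n} ,
$$
graded by the degree in $x$, with homology $Kx$. Let $\theta_n(\sigma)$ be the alternating sum
of the traces of $\sigma \in S_n$ on the spaces $B_d\ralt(n)$, or equivalently on the spaces
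$H_d(B\ralt)(n)$. The graded trace of $\sigma$ on $F^{\otimes n}$ is the product of
$t^\ell/(1-t^\ell)$ over the lengths $\ell$ of the cycles of $\sigma$. Taking Euler
characteristics, we obtain
\begin{equation}\label{onegen}
t = \sum_{n \ge 1} \frac{1}{n!} \sum_{\sigma \in S_n} \theta_n(\sigma)
\prod_{\ell} \frac{t^{\ell}}{1 - t^{\ell}} .
\end{equation}
Each summand is a rational function which stays bounded as $t \to \infty$, and the left-hand
side does not. So the sum is infinite, and $H(B\ralt)(n) \ne 0$ for infinitely many $n$. On the
other hand, each $b_r$ is a polynomial, by (\ref{b0}) and the Proposition. Hence infinitely
many $b_r$ are nonzero.
\end{proof}

Identity (\ref{onegen}) holds equally for $\alt$. Together with the nilpotency of $\alt^!$, it
gives a proof of the original theorem of \cite{dz} in a few lines.

\section{Questions}

In \cite[\S 5]{dz}, the following question of Dotsenko is recorded: does the inverse of the
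Poincar\'e series of $\alt^!$ in characteristic zero have the signs which Koszulity would
predict? In our notation, it asks whether the inverse of
$$
p(t) = t - t^2 + \tfrac56\, t^3 - \tfrac12\, t^4 + \tfrac18\, t^5
$$
has only nonnegative coefficients. This was checked there up to degree $1000$. The answer is
nevertheless negative, because
$$
8p'(t) = 5\big(t^2 - \tfrac85\, t + \tfrac{3}{10}\big)^2
+ \tfrac{21}{5}\big(t - \tfrac43\big)^2 + \tfrac1{12} > 0
$$
for real $t$, and the criterion of Markl and Remm used in \S\ref{ralt} applies.

Three questions are left open by our arguments.

Does $\ralt$ have infinite regularity in odd characteristic? By the Proposition, it would be
enough to show that its bar homology is infinite-dimensional. The proof of (\ref{onegen})
does not carry over, since coinvariants are no longer exact.

Does $\alt$ have off-diagonal bar homology in every arity $n \ge 6$? Theorem \ref{main} gives
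this only for a set of arities of positive upper density.

Finally, is $\dim\alt(n) - n!$ bounded by an exponential function of $n$? The majorant in the
proof of Theorem \ref{growth} is built from iterated exponentials, and is presumably far from
sharp. The same proof shows that it would suffice to bound exponentially the dimensions of the
images of $\alt(n)$ in $A/I$.

\end{document}
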